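\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Bourgain's inequality and noncommutative disc algebras}
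\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Bourgain, every bounded representation $\pi$ of the disc algebra satisfies
$$
\Big\|\sum_{i=1}^m\pi(a_i)^*\pi(a_i)\Big\|\le C\,\Big\|\sum_{i=1}^m a_i^*a_i\Big\|
$$
with $C$ independent of $m$. Haagerup proved the same for $C^*$-algebras. We show that the inequality is false for the noncommutative disc algebra $\cA_n$ whenever $n\ge2$. There are representations of norm arbitrarily close to $1$ for which the best constant grows at least like $\log m$.

We also prove that, for every bounded representation of $\cA_n$ or of the noncommutative analytic Toeplitz algebra $F_n^\infty$, the best constant is at most $\|\pi\|^4\exp(O(\sqrt{\log m}))$. It follows that a bounded isomorphism between algebras of bounded noncommutative functions on subvarieties of the row ball has norm $m^{o(1)}$ on $m\times m$ matrices.
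\end{abstract}

\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] A derivation on adapted triangular matrices
\item[2.] Failure of Bourgain's inequality for $\cA_n$
\item[3.] Analytic cut-off functions on the full Fock space
\item[4.] Growth of the column norms
\item[5.] Bounded isomorphisms and noncommutative varieties
\end{enumerate}
\quad References
}

\section*{Introduction}

Much of the work on similarity problems starts from an estimate for columns. For a bounded homomorphism $\pi$ between operator algebras, put
$$
c_m(\pi):=\sup\Big\{\Big\|\sum_{i=1}^m\pi(a_i)^*\pi(a_i)\Big\|^{1/2}:\ \Big\|\sum_{i=1}^m a_i^*a_i\Big\|\le1\Big\}.
$$
One always has $c_m(\pi)\le\sqrt m\,\|\pi\|$, and $\pi$ is called {\it column bounded} if $\sup_m c_m(\pi)<\infty$. Haagerup \cite{H} proved that bounded representations of $C^*$-algebras are column bounded, and used this to solve the similarity problem for cyclic representations. Bourgain \cite{B1} proved that every bounded operator from the disc algebra into a Hilbert space is $2$-summing. Hence all bounded representations of the disc algebra are column bounded, although they need not be completely bounded \cite{Pi}. This is the inequality of our title, and it underlies the study of polynomially bounded operators in \cite{B2}. A noncommutative version of the related cotype $2$ theorem, covering triangular matrices, has recently been obtained in \cite{GHXZ}.

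In several noncommuting variables, the counterparts of the disc algebra and of $H^\infty$ are Popescu's algebras $\cA_n$ and $F_n^\infty$, generated by the left creation operators on the full Fock space (see \cite{Po2}, \cite{Po4}, \cite{DP1}). This paper decides whether Bourgain's inequality holds for them.

We have not seen this question posed in print, but it bears directly on the isomorphism problem for noncommutative varieties. The algebra $H^\infty(\mathfrak V)$ of bounded noncommutative functions on a subvariety $\mathfrak V$ of the row ball is a quotient of $F_n^\infty$ \cite{SSS1}. Salomon, Shalit and Shamovich \cite{SSS2} gave one criterion for two such algebras to be weak-$*$ continuously isomorphic, and another for them to be so by a completely bounded map. They proved that the two criteria agree for homogeneous varieties and left the general case undecided (see \cite{SSSS} for other operator balls). As we shall see, Bourgain's inequality for $F_n^\infty$ would force every bounded isomorphism to be completely bounded.

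In Section 1, we construct a bounded derivation with large column norms on an algebra of random triangular matrices. These algebras are close relatives of the tree algebras of \cite{DPP}. Placing a derivation in the corner of a $2\times2$ matrix is the device of the Foguel--Hankel operators (see \cite{Pi}, \cite{Pa}).

In Section 2, we carry this example over to the Fock space and obtain the main result. For $n\ge2$ and $0<\epsilon\le1$, there is a unital representation $\pi$ of $\cA_n$ such that
$$
\|\pi\|\le1+\epsilon\qquad\text{and}\qquad c_m(\pi)\ge\frac{\epsilon}{120}\sqrt{\log m},\quad m\ge8 .
$$
Thus Bourgain's inequality holds for $\cA_n$ only when $n=1$.

In Section 3, we construct bounded analytic cut-off functions in $\cA_n$ and $F_n^\infty$. For $n=1$, results of this kind go back to Havin \cite{Hav} and Bourgain \cite{B1} (see also \cite{K}, \cite{R}). Those proofs use pointwise estimates for outer functions. We use instead the noncommutative Poisson kernels of \cite{Po5} and an extremal problem.

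In Section 4, we deduce that the failure is always mild. Every bounded representation $\pi$ of $\cA_n$ or $F_n^\infty$ satisfies
$$
c_m(\pi)\le\|\pi\|^2\,e^{C\sqrt{\log m}},\qquad m\ge2,
$$
where $C$ is an absolute constant. We know of no earlier improvement on the trivial bound when $n\ge2$.

In Section 5, we show that any bounded isomorphism $\theta$ between quotients of noncommutative analytic Toeplitz algebras has norm at most $\|\theta\|^2\|\theta^{-1}\|^2e^{2C\sqrt{\log m}}$ on $m\times m$ matrices. Neither homogeneity nor weak-$*$ continuity is assumed. This is only a partial answer to the question left by \cite{SSS2}: we do not decide whether $\theta$ must be completely bounded.

\section{A derivation on adapted triangular matrices}

This section contains the finite dimensional core of the counterexample. Fix an integer $L\ge1$ and set
$$
m:=2^{L+2},\qquad d_t:=2^t,\quad t=0,1,\ldots,L.
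$$
We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm and $x_+$ for $\max\{x,0\}$. Given a filtration $(\cF_t)$, we write $\EE_t$ for the conditional expectation onto $\cF_t$.

\begin{lemma}\label{frames}
There are a finite probability space $\Omega$, a filtration $\cF_0\subset\cdots\subset\cF_L$ with $\cF_0$ trivial, and $\cF_t$-measurable $d_t\times m$ matrices $Z_t$, $1\le t\le L$, with the following properties.
\begin{enumerate}
\item[(i)] $Z_tZ_t^*=I$, and $Z_sZ_t^*=0$ for $s\ne t$.
\item[(ii)] If $W_t:=(m/d_t)^{1/2}Z_t$ and $P$ is an $\cF_{t-1}$-measurable orthogonal projection on $\CC^m$ of rank at most $d_t$, then
$$
\EE_{t-1}\big(\|W_tP\|-13\big)_+^2\le 16/d_t .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $Z_1,\ldots,Z_{t-1}$ have been chosen, and fix their values. Their common kernel $E$ has dimension $\nu\ge m/2$. Put $d:=d_t$. Let $Z:\CC^m\to\CC^d$ be a Haar distributed coisometry which vanishes on $E^\perp$, and put $W:=(m/d)^{1/2}Z$.

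If $P$ has rank at most $d$, then $\|ZP\|\le\|Z|_{E'}\|$, where $E':=P_EP\CC^m$ has dimension at most $d$. For unit vectors $x\in E'$ and $y\in\CC^d$, the vector $Z^*y$ is uniformly distributed on the unit sphere of $E$. Therefore
$$
\PP\big(|\langle Zx,y\rangle|^2>u\big)\le e^{-(\nu-1)u},\qquad u>0 .
$$
The unit spheres of $E'$ and $\CC^d$ have $\frac14$-nets with at most $9^{2d}$ points each, and $\|Z|_{E'}\|$ is at most twice the maximum of $|\langle Zx,y\rangle|$ over these nets. Since $\nu-1\ge m/4$ and $9^4<e^9$, we get
$$
\PP\big(\|WP\|>4(3+u)\big)\le9^{4d}e^{-(3+u)^2d}\le e^{-u^2d},\qquad u>0 .
$$
Integration gives $\EE(\|WP\|-12)_+^2\le16/d$.

Now divide the compact set of possible values of $Z$ into finitely many Borel sets, on each of which $W$ varies by at most $1$ in norm. Replace $Z$ by a fixed point of the set containing it, and discard the sets of probability zero. We take the resulting finitely supported law as the conditional law of $Z_t$, and let $\cF_t$ be generated by $Z_1,\ldots,Z_t$. Then (i) and (ii) hold.
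\end{proof}

Let $\cT$ be the set of random block upper triangular matrices $a=[a_{st}]_{0\le s\le t\le L}$, where $a_{st}$ is a $d_s\times d_t$ matrix which is measurable with respect to $\cF_t$. It is a unital algebra, and we give it the norm $\|a\|:=\max_{\omega}\|a(\omega)\|$. Consider the Hilbert spaces
\begin{align*}
\cK&:=\{(Y_s)_{0\le s\le L}:\ Y_s\text{ is an $\cF_s$-measurable $d_s\times m$ matrix}\},\\
\cD&:=\{(F_t)_{1\le t\le L}:\ F_t\text{ is an $\cF_t$-measurable $d_t\times d_t$ matrix}\},
\end{align*}
with the norms $\|Y\|^2:=\sum_s\EE\|Y_s\|_2^2$ and $\|F\|^2:=\sum_t\EE\|F_t\|_2^2$. For $a\in\cT$, define
$$
(\sigma(a)Y)_s:=\EE_s\sum_{t\ge s}a_{st}Y_t,\qquad(\rho(a)F)_t:=a_{tt}F_t .
$$
Both $\sigma$ and $\rho$ are unital contractive representations of $\cT$. To see that $\sigma$ is multiplicative, use the $\cF_t$-measurability of $a_{st}$ to remove the inner conditional expectation.

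Define $J:\cD\to\cK$ by $JF:=(0,F_1W_1,\ldots,F_LW_L)$, and put $\delta(a):=\sigma(a)J-J\rho(a)$. Then
\begin{equation}\label{der}
\delta(ab)=\sigma(a)\delta(b)+\delta(a)\rho(b)\qquad\text{and}\qquad(\delta(a)F)_s=\EE_s\sum_{t>s}a_{st}F_tW_t .
\end{equation}
The operator $J$ has a large norm. The next result shows that $\delta$ is nevertheless bounded independently of $L$. The reason is that the first $t$ blocks together have fewer than $d_t$ rows.

\begin{proposition}\label{bounded}
For every $a\in\cT$, we have $\|\delta(a)\|\le30\|a\|$.
\end{proposition}

\begin{proof}
Assume that $\|a\|\le1$, and let $F\in\cD$ and $Y\in\cK$. Let $P_t$ be the projection of $\CC^m$ onto the span of the ranges of $Y_0^*,\ldots,Y_{t-1}^*$. It is $\cF_{t-1}$-measurable, and its rank is at most $d_0+\cdots+d_{t-1}<d_t$. By \eqref{der},
$$
\langle\delta(a)F,Y\rangle=\EE\sum_{s<t}\tr\big(a_{st}F_tW_tP_tY_s^*\big).
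$$
Write $W_tP_t=U_t+U_t'$, where $U_t$ and $U_t'$ are scalar multiples of $W_tP_t$ with $\|U_t\|\le13$ and $\|U_t'\|=(\|W_tP_t\|-13)_+$.

The strictly block upper triangular part of $a$ has norm at most $2$, and the block column $(F_tU_t)_t$ has Hilbert--Schmidt norm at most $13(\sum_t\|F_t\|_2^2)^{1/2}$. So the terms containing $U_t$ contribute at most $26\|F\|\|Y\|$.

For the remaining terms, fix $t$ and let $Y_{<t}$ be the block column $(Y_s)_{s<t}$, which is $\cF_{t-1}$-measurable. The Cauchy--Schwarz inequality and Lemma \ref{frames} (ii) give
\begin{align*}
\Big|\EE\sum_{s<t}\tr\big(a_{st}F_tU_t'Y_s^*\big)\Big|
&\le\big(\EE\|F_t\|_2^2\big)^{1/2}\big(\EE\,\|U_t'\|^2\|Y_{<t}\|_2^2\big)^{1/2}\\
&\le4d_t^{-1/2}\big(\EE\|F_t\|_2^2\big)^{1/2}\|Y\| .
\end{align*}
Since $\sum_{t\ge1}d_t^{-1}\le1$, the sum over $t$ is at most $4\|F\|\|Y\|$.
\end{proof}

Let $u_1,\ldots,u_m$ be the standard basis of $\CC^m$. We define $b_i\in\cT$ by
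$$
(b_i)_{0t}:=u_i^*Z_t^*,\qquad1\le t\le L,
$$
all other blocks being zero. By Lemma \ref{frames} (i), the sum $\sum_ib_i^*b_i$ is a projection.

\begin{proposition}\label{large}
The element $F\in\cD$ given by $F_t:=(Ld_t)^{-1/2}I$ is a unit vector, and
$$
\sum_{i=1}^m\|\delta(b_i)F\|^2\ge L .
$$
\end{proposition}

\begin{proof}
It is clear that $\|F\|=1$. By \eqref{der},
$$
(\delta(b_i)F)_0=\sqrt{\frac mL}\,\sum_{t=1}^L\frac1{d_t}\,u_i^*\,\EE(Z_t^*Z_t).
$$
Since $\tr(Z_t^*Z_t)=d_t$, we obtain $\sum_i(\delta(b_i)F)_0\,u_i=\sqrt{mL}$. The Cauchy--Schwarz inequality gives the result.
\end{proof}

\section{Failure of Bourgain's inequality for $\cA_n$}

We now map $\cA_n$ into $\cT$ in such a way that the column $(b_i)$ has approximate liftings of norm close to one.

Let $F^2$ be the full Fock space over $\CC^n$. It has an orthonormal basis $\{e_\gamma\}$ indexed by the words in $n$ letters, and $1$ denotes the vector of the empty word. The left creation operators $S_1,\ldots,S_n$ are isometries with orthogonal ranges. For a word $\gamma=i_1\cdots i_k$ and an $n$-tuple $X$, we put $|\gamma|:=k$ and $X_\gamma:=X_{i_1}\cdots X_{i_k}$. The algebras $\cA_n$ and $F_n^\infty$ are the norm closure and the weak-$*$ closure of the polynomials in $S_1,\ldots,S_n$.

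An $n$-tuple $X$ is a {\it row contraction} if $\sum_iX_iX_i^*\le I$. In this case, $S_i\mapsto X_i$ defines a unital completely contractive representation of $\cA_n$. If $X$ is {\it pure}, that is, $\sum_{|\gamma|=k}X_\gamma X_\gamma^*\to0$ strongly, then this representation has a weak-$*$ continuous completely contractive extension to $F_n^\infty$ (see \cite{Po2}, \cite{Po5}).

\begin{lemma}\label{lift}
Let $n\ge2$ and $\epsilon>0$. There are a unital, contractive, weak-$*$ continuous homomorphism $\Phi:F_n^\infty\to\cT$ and elements $p_1,\ldots,p_m\in\cA_n$ such that
$$
\Big\|\sum_{i=1}^mp_i^*p_i\Big\|\le1+\epsilon\qquad\text{and}\qquad\|\Phi(p_i)-b_i\|\le\epsilon,\quad i=1,\ldots,m.
$$
\end{lemma}

\begin{proof}
Number the scalar rows and columns of the matrices in $\cT$ by $j=0,1,\ldots$. Let $t(j)$ be the block containing $j$, and let $E_{ij}$ be the matrix units. A {\it vertex} is a pair $v=(j,A)$, where $A$ is an atom of $\cF_{t(j)}$. The elements $E_v:={\bf 1}_AE_{jj}$ of $\cT$ are orthogonal projections with sum $I$.

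The {\it path} of $v=(j,A)$ is the sequence $v_0,\ldots,v_j=v$, where $v_i=(i,A_i)$ and $A_i\supset A$. Two vertices are {\it comparable} if one of them lies on the path of the other. With $N:=\sum_{i\ge1}E_{i-1,i}$, we have
\begin{equation}\label{path}
E_{v_0}NE_{v_1}N\cdots E_{v_{j-1}}NE_v={\bf 1}_AE_{0j}.
\end{equation}

Choose distinct points $\lambda_v\in\TT$. Let $l\ge2$ be an integer, which will tend to infinity, and put $r:=1-l^{-2}$. Set
$$
X_1:=r\sum_v\lambda_vE_v,\qquad X_2:=(1-r^2)^{1/2}N,\qquad X_3=\cdots=X_n:=0 .
$$
This is a row contraction. It is pure, because $\|X_1\|<1$ and every word containing sufficiently many factors $X_2$ vanishes. Let $\Phi:F_n^\infty\to\cT$ be the corresponding homomorphism. Define
$$
k_v(z):=\frac{(1-r^2)^{1/2}}{1-r\bar\lambda_vz},\qquad\psi_v(z):=\Big(\frac{1+\bar\lambda_vz}2\Big)^l,\qquad V_v:=k_v(S_1)S_2,\qquad\Psi_v:=\psi_v(S_1).
$$
The range of $S_2$ is wandering for $S_1$, and $k_v$ is the normalized reproducing kernel of $H^2$ at $r\lambda_v$. Hence
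$$
V_v^*V_w=\langle k_w,k_v\rangle_{H^2}\,I\qquad\text{and}\qquad\Psi_v^*V_w=\overline{\psi_v(r\lambda_w)}\,V_w .
$$
In particular, each $V_v$ is an isometry. Passing to a unitary extension of $S_1$, we also see that $\|\Psi_v^*\Psi_w\|\le\max_\TT|\psi_v\psi_w|$ and $\|\sum_v\Psi_v^*\Psi_v\|\le\max_\TT\sum_v|\psi_v|^2$. Consequently, as $l\to\infty$,
\begin{equation}\label{orth}
\Big\|\sum_v\Psi_v^*\Psi_v\Big\|\le1+o(1),\qquad\|V_v^*V_w\|+\|\Psi_v^*V_w\|+\|\Psi_v^*\Psi_w\|\to0\quad(v\ne w).
\end{equation}
Moreover,
$$
\Phi(V_v)=\sum_w\frac{1-r^2}{1-r^2\bar\lambda_v\lambda_w}E_wN\to E_vN,\qquad\Phi(\Psi_v)=\sum_w\psi_v(r\lambda_w)E_w\to E_v .
$$

For a vertex $v=(j,A)$ with $j\ge1$, put $q_v:=V_{v_0}\cdots V_{v_{j-1}}\Psi_v\in\cA_n$. Then $q_v^*q_v=\Psi_v^*\Psi_v$, and $\Phi(q_v)\to{\bf 1}_AE_{0j}$ by \eqref{path}.

Suppose that $v$ and $w$ are not comparable, and let $i$ be the first index with $v_i\ne w_i$. The first $i$ factors of $q_v$ and $q_w$ are the same isometries, so they cancel in $q_v^*q_w$. The next factor of $q_v$ is $V_{v_i}$ or $\Psi_{v_i}$, and the next factor of $q_w$ is $V_{w_i}$ or $\Psi_{w_i}$. All factors are contractions, so \eqref{orth} gives $\|q_v^*q_w\|\to0$.

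For $v=(j,A)$ with $j\ge1$, let $z_v(i)$ be the value on $A$ of the $(0,j)$ entry of $b_i$. By Lemma \ref{frames} (i), each $z_v$ is a unit vector of $\CC^m$, and $z_v\perp z_w$ when $v$ and $w$ are distinct and comparable. Put $p_i:=\sum_vz_v(i)q_v$, summing over the vertices with $j\ge1$. Then $\Phi(p_i)\to b_i$, and
$$
\sum_ip_i^*p_i=\sum_{v,w}\langle z_w,z_v\rangle\,q_v^*q_w=\sum_v\Psi_v^*\Psi_v+o(1).
$$
In view of \eqref{orth}, any sufficiently large $l$ will do.
\end{proof}

We come to the main result of the paper.

\begin{theorem}\label{main}
Let $n\ge2$ and $0<\epsilon\le1$. There is a unital weak-$*$ continuous homomorphism $\pi:F_n^\infty\to B(\cH)$, which is a direct sum of finite dimensional ones, such that the following statements hold.
\begin{enumerate}
\item[(i)] $\|\pi\|\le1+\epsilon$.
\item[(ii)] $c_m(\pi|_{\cA_n})\ge\frac{\epsilon}{120}\sqrt{\log m}$ for every $m\ge8$.
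\item[(iii)] There is a vector $h\in\cH$ for which $\sum_i\|\pi(a_i)h\|^2$ is unbounded as $(a_i)$ runs over the finite families in $\cA_n$ with $\sum_ia_i^*a_i\le I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $L\ge1$. By Lemma \ref{lift} and Proposition \ref{large}, there are a homomorphism $\Phi$ as in that lemma and $2^{L+2}$ elements $p_i\in\cA_n$ such that, after normalization,
$$
\sum_ip_i^*p_i\le I\qquad\text{and}\qquad\sum_i\|\delta(\Phi(p_i))F\|^2\ge L/4 .
$$
Define a map into $B(\cK\oplus\cD)$ by
$$
\pi_L(a):=\begin{bmatrix}\sigma(\Phi(a))&\frac{\epsilon}{30}\,\delta(\Phi(a))\\0&\rho(\Phi(a))\end{bmatrix},\qquad a\in F_n^\infty .
$$
It is a unital homomorphism by \eqref{der}, and $\|\pi_L\|\le1+\epsilon$ by Proposition \ref{bounded}. The unit vector $h_L:=0\oplus F$ satisfies
\begin{equation}\label{hL}
\sum_i\|\pi_L(p_i)h_L\|^2\ge(\epsilon/60)^2L .
\end{equation}

Let $\pi:=\bigoplus_{L\ge1}\pi_L$. Then (i) holds. Given $m\ge8$, the integer $L:=\lfloor\log_2m\rfloor-2$ is at least $\frac14\log m$, so \eqref{hL} gives (ii). For (iii), take $h:=\sum_{j\ge1}2^{-j}h_{16^j}$ and apply \eqref{hL} with $L=16^j$.
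\end{proof}

When $n=1$, Bourgain's theorem and Pietsch's factorization theorem show that every vector for a polynomially bounded operator lies in the range of an operator intertwining an isometry with it. This consequence fails as well.

\begin{corollary}
Let $\pi$ and $h$ be as in Theorem \ref{main}. There is no row contraction $X$ and bounded operator $Y$ such that $YX_i=\pi(S_i)Y$ for $i=1,\ldots,n$ and $h$ is in the range of $Y$.
\end{corollary}

\begin{proof}
If $h=Yx$, then $\pi(a)h=Ya(X)x$ for $a\in\cA_n$. Since $a\mapsto a(X)$ is completely contractive, we would have $\sum_i\|\pi(a_i)h\|^2\le\|Y\|^2\|x\|^2\|\sum_ia_i^*a_i\|$. This contradicts Theorem \ref{main} (iii).
\end{proof}

We remark that $\|\sum_ib_ib_i^*\|=2^{L+1}-2$. The example therefore says nothing against inequalities of Grothendieck type, in which the row norm and the column norm appear together.

\section{Analytic cut-off functions on the full Fock space}

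The aim of this section is Theorem \ref{cutoff}, which provides the truncations needed for the upper estimate. From now on, $n\ge1$ is arbitrary, and no constant depends on it.

Let $\cM_{p,k}$ be the space of $p\times k$ matrices over $F_n^\infty$. These are precisely the operators from $(F^2)^k$ to $(F^2)^p$ which intertwine the right creation operators $R_1,\ldots,R_n$. Each of them is a bounded strong limit of polynomial matrices (see \cite{Po3}, \cite{DP1}). They also act, by ampliation, on $(F^2\otimes\cE)^k$ for any Hilbert space $\cE$. We denote by $y(0)$ the matrix of constant terms of $y$. The map $y\mapsto y(0)$ is multiplicative.

By a {\it weight} we mean a diagonal matrix $D$ with strictly positive diagonal entries $D_1,\ldots,D_k$. For $y\in\cM_{p,k}$, put
$$
\|y\|_D^2:=\sum_{i,j}D_j\|y_{ij}1\|^2 .
$$
Note that $\|xy\|_D\le\|x\|\|y\|_D$. Note also that $\|y\|_D^2=\tr(DP)$, where $P$ is the compression of $y^*y$ to the constants $\CC^k$. If $a\in\cM_{k,k}$ is a contraction, then
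\begin{equation}\label{close}
\|I-a\|_D^2\le2\re\tr\big(D(I-a(0))\big).
\end{equation}
For $\zeta\in(F^2\otimes\cE)^k$, we write $\zeta\prec D$ if $\|y\zeta\|\le\|y\|_D$ for all $y\in\cM_{1,k}$. It suffices to check this for polynomial rows, and it then holds for matrices with any number of rows.

The factorization in the next lemma is due to Popescu \cite{Po3}. We repeat the argument in order to record the estimate.

\begin{lemma}\label{outer}
Let $y\in\cM_{p,k}$ and let $D$ be a weight. There is an invertible $c\in\cM_{k,k}$ such that
$$
c^*(I+y^*y)c=I\qquad\text{and}\qquad\|I-c\|_D^2\le2\|y\|_D^2 .
$$
\end{lemma}

\begin{proof}
The operator $T:=I+y^*y$ satisfies $R_i^*TR_j=\delta_{ij}T$. Therefore $R_1,\ldots,R_n$ remain isometries with orthogonal ranges for the equivalent inner product $\langle T\cdot,\cdot\rangle$ on $(F^2)^k$. The sum of their ranges has codimension $k$, and the spaces $\sum_{|\gamma|=l}R_\gamma(F^2)^k$ have zero intersection. The Wold decomposition \cite{Po1} now gives an invertible operator $c$ which commutes with each $R_i$ and satisfies $c^*Tc=I$. Thus $c$ is a contraction in $\cM_{k,k}$. Multiplying on the right by a constant unitary, we may assume that $0\le c(0)\le I$.

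Compressing the inequality $cc^*=T^{-1}\ge I-y^*y$ to the constants gives $c(0)^2\ge I-P$. Hence $I-c(0)\le I-c(0)^2\le P$, and \eqref{close} yields the estimate.
\end{proof}

Lemma \ref{outer} shows that $c\zeta$ is close to $\zeta$ when $\zeta\prec D$ and $\|y\|_D$ is small. For a general vector there is no such control, and the next two lemmas serve to overcome this.

Fix a weight $D$ and a vector $\zeta\in(F^2\otimes\cE)^k$ with $\|\zeta\|\le1$. For $s>0$, consider the functional
$$
Q_s(a):=\|a\zeta\|^2+2s\re\tr\big(D(I-a(0))\big)
$$
on the closed unit ball of $\cM_{k,k}$. It is weak-$*$ lower semicontinuous, so it attains its minimum $E(s)$ at some point $a_s$. The function $E$ is nondecreasing, and $0\le E(s)\le Q_s(I)\le1$.

\begin{lemma}\label{extremal}
The minimizers have the following properties.
\begin{enumerate}
\item[(i)] $\|I-a_s\|_D^2\le1/s$.
\item[(ii)] $a_s\zeta\prec sD$.
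\item[(iii)] $\|(a_{s'}-a_s)\zeta\|^2\le E(s')-E(s)$ whenever $s\le s'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from \eqref{close} and the inequality $E(s)\le1$.

The restriction of $Q_s$ to the segment from $a_s$ to another contraction $a$ is a quadratic polynomial. Its derivative at $a_s$ is nonnegative, and its leading coefficient is $\|(a-a_s)\zeta\|^2$. Hence $Q_s(a)\ge E(s)+\|(a-a_s)\zeta\|^2$. Since $Q_s(a_{s'})\le Q_{s'}(a_{s'})=E(s')$, we get (iii).

To prove (ii), write $a:=a_s$ and let $V\in\cM_{k,k}$ satisfy $\re V\ge0$. Then $e^{-\tau V}a$ is a contraction for $\tau\ge0$. Differentiating $Q_s(e^{-\tau V}a)$ at $\tau=0$, we find
\begin{equation}\label{EL}
\langle(\re V)a\zeta,a\zeta\rangle\le s\re\tr\big(V(0)a(0)D\big).
\end{equation}
Taking for $V$ all constant skew-adjoint matrices shows that $a(0)D$ is selfadjoint. Then $(a(0)D)^2=Da(0)^*a(0)D\le D^2$. Since the square root is operator monotone, it follows that $a(0)D\le D$.

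Now let $y$ be a polynomial row. Each product $S_\beta^*S_\gamma$ is zero, a monomial, or the adjoint of a monomial. Therefore $y^*y=P+x+x^*$, where $x$ is a polynomial matrix with $x(0)=0$ and $P\ge0$ is the compression of $y^*y$ to the constants. Applying \eqref{EL} to $V:=P+2x$, we obtain
$$
\|ya\zeta\|^2\le s\tr\big(Pa(0)D\big)\le s\tr(PD)=s\|y\|_D^2,
$$
which is (ii).
\end{proof}

\begin{lemma}\label{step}
Let $K$ exceed a suitable absolute constant, and put $\epsilon:=(\log K)^{-1/3}$. Suppose that $\|\zeta\|\le1$, that $\zeta\prec D$, and that $B\in\cM_{1,k}$ is a contraction with $\|B\|_D^2\le K$. Then there are a weight $D'$ of size $2k$, a vector $\zeta'\prec D'$ with $\|\zeta'\|\le1$, and contractions $G\in\cM_{2k,k}$ and $B'\in\cM_{1,2k}$ such that
$$
\|G\zeta-\zeta'\|\le12\epsilon,\qquad\|B'\zeta'-B\zeta\|\le12\epsilon,\qquad\|B'\|_{D'}^2\le K^{7/8}.
$$
\end{lemma}

\begin{proof}
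Put $s_j:=K^{-1/2}\epsilon^{-4j}$ for $0\le j\le\lceil\epsilon^{-2}\rceil$. If $K$ is large, then $\epsilon\le1/2$ and all the $s_j$ lie in $[K^{-1/2},K^{-1/4}]$. Since $0\le E\le1$, there is $j$ such that $E(s_{j+1})-E(s_j)\le\epsilon^2$. Set
$$
s:=s_j,\qquad a:=a_{s_{j+1}},\qquad\zeta_1:=a_s\zeta,\qquad\zeta_2:=\zeta-\zeta_1 .
$$
By Lemma \ref{extremal}, we have $\zeta_1\prec sD$ and $\|I-a\|_D\le\epsilon^2s^{-1/2}$. Since $s\le1$, we also have $\zeta_2\prec4D$. Using part (iii) of that lemma, we deduce that
$$
\|(I-a)\zeta_1\|\le\epsilon^2,\qquad\|a\zeta_2\|=\|(a-a_s)\zeta+(I-a)\zeta_1\|\le2\epsilon .
$$

The operator $H:=(I-(1-\epsilon)a)^{-1}$ has norm at most $1/\epsilon$. Put $p:=\epsilon Ha$ and $q:=H(I-a)$. Then $p+q=I$ and
\begin{equation}\label{pq}
\|q\zeta_1\|\le\epsilon,\qquad\|p\zeta_2\|\le2\epsilon,\qquad\|q\|_D\le s^{-1/2}.
\end{equation}
For $z\in\TT$, we have
$$
\frac{|\epsilon z|^2+|1-z|^2}{|1-(1-\epsilon)z|^2}=\frac{\epsilon^2+|1-z|^2}{\epsilon^2+(1-\epsilon)|1-z|^2}\le\frac1{1-\epsilon}.
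$$
By the matrix form of von Neumann's inequality, the operators
$$
G:=\sqrt{1-\epsilon}\begin{bmatrix}p\\q\end{bmatrix}\qquad\text{and}\qquad B':=\sqrt{1-\epsilon}\,B\begin{bmatrix}p&q\end{bmatrix}
$$
are contractions.

Let $\zeta'':=\zeta_1\oplus\zeta_2$. We have
$$
p\zeta-\zeta_1=\zeta_2-q\zeta=p\zeta_2-q\zeta_1,\qquad\zeta-p\zeta_1-q\zeta_2=q\zeta_1+p\zeta_2 .
$$
Together with \eqref{pq}, this gives $\|G\zeta-\zeta''\|\le6\epsilon$ and $\|B'\zeta''-B\zeta\|\le4\epsilon$. In particular, $\|\zeta''\|\le1+6\epsilon$. So the vector $\zeta':=\zeta''/\max\{1,\|\zeta''\|\}$ satisfies the first two required estimates.

Finally, $\zeta'\prec D':=2sD\oplus8D$. By \eqref{pq}, we have $\|Bq\|_D^2\le1/s$, and hence $\|Bp\|_D^2\le2K+2/s$. Therefore
$$
\|B'\|_{D'}^2\le4sK+4+8/s\le4K^{3/4}+4+8K^{1/2}\le K^{7/8}
$$
when $K$ is large.
\end{proof}

\begin{proposition}\label{factor}
There is an absolute constant $K_0\ge1$ with the following property. Let $\eta\in F^2\otimes\cE$ be a unit vector such that $\eta\prec K$ for some number $K$. Then there are a weight $D$ of some size $k$, a vector $\zeta\prec D$, and contractions $G\in\cM_{k,1}$ and $B\in\cM_{1,k}$ such that
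$$
\|G\eta-\zeta\|\le\tfrac18,\qquad\|B\zeta-\eta\|\le\tfrac18,\qquad\|B\|_D^2\le K_0 .
$$
\end{proposition}

\begin{proof}
Start with $k=1$, $\zeta=\eta$, $D=K$ and $B=I$. Apply Lemma \ref{step} repeatedly, replacing $K$ by $K^{7/8}$ each time, until $K\le K_0$. Let $G$ be the product of the contractions obtained along the way. Each of the two errors is at most the sum of the numbers $12\epsilon$ used. Reading the steps in reverse order, we see that this sum is at most
$$
12(\log K_0)^{-1/3}\sum_{i\ge0}(7/8)^{i/3}.
$$
This is less than $1/8$ if $K_0$ is large enough.
\end{proof}

\begin{theorem}\label{cutoff}
There is an absolute constant $C_0\ge2$ with the following property. Let $\mathfrak A$ be $\cA_n$ or $F_n^\infty$. Let $t_\omega$ be columns over $\mathfrak A$, indexed by a finite probability space, such that $\EE\,t_\omega^*t_\omega\le I$. Then there are $\alpha_\omega\in\mathfrak A$ such that
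$$
\EE\,\alpha_\omega=I,\qquad\|\alpha_\omega\|\le C_0,\qquad\|t_\omega\alpha_\omega\|\le C_0\quad\text{for all }\omega .
$$
\end{theorem}

\begin{proof}
For $0<r<1$, let $y\mapsto y^{(r)}$ be the completely contractive homomorphism of $F_n^\infty$ into $\cA_n$ which sends $S_i$ to $rS_i$. Put $\lambda:=(32K_0)^{1/2}$. Let $\cC$ be the convex set of all families $(g_\omega)$ in $F_n^\infty$ with $\|g_\omega\|\le1$ and $\|t_\omega g_\omega\|\le\lambda$. We claim that, for each $r$, some $g\in\cC$ satisfies
\begin{equation}\label{claim}
\re\EE\,g_\omega^{(r)}\ge\tfrac13I .
\end{equation}

If this is false, the Hahn--Banach theorem gives a state $\varphi$ on $B(F^2)$ such that $\re\varphi(\EE g_\omega^{(r)})\le1/3$ for all $g\in\cC$. Let $(\pi_\varphi,\cE,x)$ be the associated cyclic representation. Put $X_i:=r\pi_\varphi(S_i)$ and $\Delta:=(I-\sum_iX_iX_i^*)^{1/2}$. The Poisson kernel of $X$ (see \cite{Po5}) sends $x$ to the unit vector
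$$
\eta:=\sum_\gamma e_\gamma\otimes\Delta X_\gamma^*x,\qquad\text{and}\qquad\langle y\eta,\eta\rangle=\varphi(y^{(r)}),\quad y\in F_n^\infty .
$$
The component $\eta_l$ of degree $l$ has norm at most $r^l$. Moreover $\|y\eta_l\|=\|y1\|\|\eta_l\|$, because the vectors $ye_\gamma$ with $|\gamma|=l$ are orthogonal and have norm $\|y1\|$. Hence $\eta\prec(1-r)^{-2}$.

Take $D$, $\zeta$, $G$ and $B$ from Proposition \ref{factor}. Let $c_\omega$ be given by Lemma \ref{outer} for $y=t_\omega B/\lambda$, and put $g_\omega:=Bc_\omega G$. Since $c_\omega$ and $t_\omega Bc_\omega/\lambda$ are contractions, we have $g\in\cC$. Furthermore,
$$
\EE\|(I-c_\omega)\zeta\|^2\le\EE\|I-c_\omega\|_D^2\le\frac2{\lambda^2}\,\EE\|t_\omega B\|_D^2\le\frac{2K_0}{\lambda^2}=\frac1{16}.
$$
It follows that
$$
\EE\|g_\omega\eta-\eta\|\le\|G\eta-\zeta\|+\EE\|(I-c_\omega)\zeta\|+\|B\zeta-\eta\|\le\tfrac12 .
$$
Thus $\re\varphi(\EE g_\omega^{(r)})\ge1/2$. This contradiction proves the claim.

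Next, we find contractions $\beta_\omega\in\mathfrak A$ with $\|t_\omega\beta_\omega\|\le\lambda+1$ and $\re\EE\beta_\omega\ge\frac13I$. Note that the family in \eqref{claim} satisfies $\|t_\omega^{(r)}g_\omega^{(r)}\|\le\lambda$. If $\mathfrak A=\cA_n$, choose $r$ so that $\|t_\omega^{(r)}-t_\omega\|\le1$ for all $\omega$, and put $\beta_\omega:=g_\omega^{(r)}$. If $\mathfrak A=F_n^\infty$, let $(\beta_\omega)$ be a weak-$*$ limit of the families $(g_\omega^{(r)})$ along a sequence $r\to1$. The products $t_\omega^{(r)}g_\omega^{(r)}$ converge coefficientwise to $t_\omega\beta_\omega$, so $\|t_\omega\beta_\omega\|\le\lambda$.

In both cases, $\beta:=\EE\beta_\omega$ is invertible in $\mathfrak A$, since $\|I-\tau\beta\|<1$ for small $\tau>0$. Also $\|\beta^{-1}\|\le3$. The elements $\alpha_\omega:=\beta_\omega\beta^{-1}$ have the required properties, with $C_0:=3(\lambda+1)$.
\end{proof}

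\section{Growth of the column norms}

In this section, we use Theorem \ref{cutoff} to truncate the entries of a column at a prescribed height. Applying it to a random selection of the entries makes the error small under every bounded representation.

\begin{theorem}\label{upper}
There is an absolute constant $C$ such that, if $\mathfrak A$ is $\cA_n$ or $F_n^\infty$ and $\pi:\mathfrak A\to B(\cH)$ is a bounded homomorphism, then
$$
c_m(\pi)\le\|\pi\|^2\,e^{C\sqrt{\log m}},\qquad m\ge2 .
$$
\end{theorem}

\begin{proof}
We may assume that $\pi\ne0$, so that $M:=\|\pi\|\ge1$. For $0<\tau\le1$, let $\Gamma(\tau)$ be the supremum of the norms of the columns $(\pi(a_i))_{i=1}^m$, taken over all $a_i\in\mathfrak A$ with $\sum_ia_i^*a_i\le I$ and $\|a_i\|\le\tau$. Then $c_m(\pi)=\Gamma(1)$ and $\Gamma(m^{-1/2})\le M$. We shall show that
\begin{equation}\label{rec}
\Gamma(\tau)\le C_0\Gamma(\mu)+C_0M^2\,\frac\tau\mu,\qquad0<\mu<\tau\le1 .
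\end{equation}

Let $(a_i)$ be as in the definition of $\Gamma(\tau)$. Put $s:=\mu^2$, and let $\xi_1,\ldots,\xi_m$ be independent $\{0,1\}$-valued random variables with mean $s$. The random column $t:=(\xi_ia_i/\mu)_{i=1}^m$ satisfies $\EE\,t^*t\le I$. Let $\alpha$ be the random element of $\mathfrak A$ given by Theorem \ref{cutoff}, and set
$$
\alpha_i:=s^{-1}\EE(\xi_i\alpha),\qquad i=1,\ldots,m .
$$
Thus $\alpha_i$ is the mean of $\alpha$ on the event $\{\xi_i=1\}$. On this event $\|a_i\alpha\|\le C_0\mu$, and so $\|a_i\alpha_i\|\le C_0\mu$. By convexity, for $x\in F^2$,
$$
\sum_i\|a_i\alpha_ix\|^2\le s^{-1}\sum_i\EE\big(\xi_i\|a_i\alpha x\|^2\big)=\EE\|t\alpha x\|^2\le C_0^2\|x\|^2 .
$$
Consequently, the column $(\pi(a_i\alpha_i))_i$ has norm at most $C_0\Gamma(\mu)$.

Since $\EE\alpha=I$, we have $\alpha_i-I=s^{-1}\EE((\xi_i-s)\alpha)$. The variables $\xi_i-s$ are orthogonal and have variance at most $s$. Bessel's inequality gives, for $h\in\cH$,
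$$
\sum_i\|\pi(\alpha_i-I)h\|^2\le s^{-1}\EE\|\pi(\alpha)h\|^2\le s^{-1}C_0^2M^2\|h\|^2 .
$$
As $\|\pi(a_i)\|\le M\tau$, the column $(\pi(a_i)\pi(I-\alpha_i))_i$ has norm at most $C_0M^2\tau/\mu$. Adding the two columns proves \eqref{rec}.

Now apply \eqref{rec} $k$ times, each time with $\tau/\mu=m^{1/(2k)}$. We get
$$
\Gamma(1)\le C_0^kM+M^2m^{1/(2k)}\sum_{j=1}^kC_0^j\le3M^2C_0^k\,m^{1/(2k)} .
$$
The choice $k=\lceil\sqrt{\log m}\,\rceil$ gives the stated bound.
\end{proof}

Theorem \ref{main} and Theorem \ref{upper} place the largest possible growth of $c_m(\pi)$, for $n\ge2$, between $\sqrt{\log m}$ and $\exp(C\sqrt{\log m})$. We do not know the exact order.

\section{Bounded isomorphisms and noncommutative varieties}

We finish with the application to the isomorphism problem. Let $\mathcal J$ be a proper weak-$*$ closed two-sided ideal of $F_n^\infty$, and let $P_{\cN}$ be the projection onto $\cN:=F^2\ominus\overline{\mathcal JF^2}$. By \cite{AP} and \cite{DP2}, the map $y+\mathcal J\mapsto P_{\cN}y|_{\cN}$ is a completely isometric representation of $F_n^\infty/\mathcal J$. We call such an algebra a {\it Fock quotient}. According to \cite[Theorems 5.2 and 5.4]{SSS1}, the algebra $H^\infty(\mathfrak V)$ is completely isometrically isomorphic to a Fock quotient for each nonempty noncommutative variety $\mathfrak V$ in the row ball.

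\begin{lemma}\label{norming}
If $\cB$ is a Fock quotient and $x\in M_m(\cB)$, then
$$
\|x\|=\sup\{\|xv\|:\ v\in M_{m,1}(\cB),\ \|v\|\le1\}.
$$
\end{lemma}

\begin{proof}
The vectors $P_{\cN}p1$, where $p$ is a polynomial column with $\|p1\|\le1$, are dense in the unit ball of $\cN^m$. Fix such a $p$ and $\epsilon>0$, and apply Lemma \ref{outer} to $y:=p/\epsilon$. The column $yc$ is a contraction. The vector $g:=\epsilon c^{-1}1$ satisfies $ycg=p1$ and $\|g\|^2=\epsilon^2+\|p1\|^2$.

Let $v$ be the image of $yc$ in $M_{m,1}(\cB)$. Since $\cN^\perp$ is invariant under $F_n^\infty$, we have $P_{\cN}p1=vP_{\cN}g$. Hence $\|xP_{\cN}p1\|\le(1+\epsilon^2)^{1/2}\|xv\|$. This proves one inequality, and the other is obvious.
\end{proof}

The passage from columns to matrices in the next proof is an idea of Pitts \cite{Pt}. We write $\theta^{(m)}$ for the map obtained by applying $\theta$ entrywise to $m\times m$ matrices.

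\begin{theorem}\label{iso}
Let $\theta:\cB_1\to\cB_2$ be a bounded isomorphism between Fock quotients, possibly in different numbers of variables. Then
$$
\|\theta^{(m)}\|\le c_m(\theta)\,c_m(\theta^{-1})\le\|\theta\|^2\|\theta^{-1}\|^2\,e^{2C\sqrt{\log m}},\qquad m\ge2,
$$
where $C$ is the constant of Theorem \ref{upper}.
\end{theorem}

\begin{proof}
Let $a\in M_m(\cB_1)$ and let $v\in M_{m,1}(\cB_2)$ be a contraction. Applying $\theta$ entrywise, we have
$$
\|\theta(a)v\|=\|\theta(a\,\theta^{-1}(v))\|\le c_m(\theta)\,\|a\|\,c_m(\theta^{-1}).
$$
The first inequality now follows from Lemma \ref{norming}.

Let $\kappa$ be the quotient map onto $\cB_1$. Columns over $\cB_1$ lift under $\kappa$ with an arbitrarily small increase of norm, so $c_m(\theta)\le c_m(\theta\circ\kappa)$. Theorem \ref{upper} applies to $\theta\circ\kappa$ and gives $c_m(\theta)\le\|\theta\|^2e^{C\sqrt{\log m}}$. The same argument applies to $\theta^{-1}$.
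\end{proof}

\begin{corollary}
If the algebras in Theorem \ref{iso} have finite dimension $d\ge2$, then
$$
\|\theta\|_{cb}\le\|\theta\|^2\|\theta^{-1}\|^2\,e^{2C\sqrt{\log d}} .
$$
\end{corollary}

\begin{proof}
The algebra $\cB_2$ acts on $\cN$ with the cyclic vector $P_{\cN}1$, so $\dim\cN\le d$. By Smith's lemma (see \cite{Pa}), we have $\|\theta\|_{cb}=\|\theta^{(d)}\|$.
\end{proof}

For isomorphisms of general operator algebras, $\|\theta^{(m)}\|$ can grow like $m$. An example is the transposition, acting on an algebra of corner matrices with zero product. Theorem \ref{iso} rules out every positive power of $m$ for Fock quotients. Its first inequality also shows that Bourgain's inequality for $F_n^\infty$ would have made $\theta$ completely bounded. By Theorem \ref{main}, that route is closed, so a proof of complete boundedness must use more about the range of $\theta$ than the fact that it acts on a Hilbert space. Whether $\theta$ is always completely bounded remains open.

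\end{document}
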